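# Optimal Markov Approximations and the Number of Analogues

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to universal constant factors, the statistical error of a perforated Markov approximation to an arbitrary stationary process. If the present state has $W$ analogues in the data and the predicted quantity takes $k$ values, this error is the mean of $\ln[1+(k-1)/(W+1)]$. One explicit forecast attains it without assumptions on memory, mixing or ergodicity. For every law of the delay vectors, no forecast does better by more than a constant factor in the worst case over the predicted quantity. We derive a criterion for embeddings and resolutions whose excess loss is bounded by the best balance of ignored memory and statistical error, with coefficient one in front of the ignored memory. The results cover probabilistic and point prediction.

## I. Introduction

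Consider a time series $x_1,\dots,x_N$ whose next value is to be predicted. The method of analogues [1] collects the past times at which a delay vector resembled the present one and forecasts from their successors. It requires a set $\mathbf J$ of lags and a resolution $\epsilon$. More lags and a finer resolution capture more of the dynamics, but leave fewer analogues.

Holstein and Kantz [2] made this conflict into a criterion. They choose $\mathbf J$, possibly with omissions, to minimize the ignored memory $Q$ plus an error bar for the estimated redundancy. Both terms come from order-2 Rényi entropies, and the criterion is supported by examples. It carries no guarantee for the resulting forecast, and we will see that it can fail even for a two-state Markov chain with unlimited data.

Many rules for non-uniform embeddings have followed [3], and rigorous results exist under assumptions on the dynamics. Oracle inequalities for context trees [4] and fast rates for least squares forecasts [5] rely on concentration or mixing conditions. The lag selection of Ref. [6] assumes a mixture transition model. The closest work is that of Han, Jana and Wu [7]. They showed that the minimax prediction risk of stationary Markov chains with $D$ parameters has order $(D/N)\ln(N/D)$, apart from the binary first-order case. They also removed the logarithm for reversible chains with a sufficient spectral gap. Han, Jiang and Wu [8] extended the underlying compression method to infinite memory. For a Markov approximation to a general stationary process, this method gives an excess loss of at most $Q$ plus a term of order $(D/N)\ln(N/D)$. It charges every process the worst-case price, and it loses a logarithm already for independent data.

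Here we identify the price for each process. Let $W$ be the number of analogues of the present state among $h$ past states, let the predicted quantity take $k$ values, and put $S=E\ln[1+(k-1)/(W+1)]$. For every stationary process our forecast satisfies

$$
\text{excess loss}\;\le\;\min_{\mathbf J,\epsilon}\Big[\,Q_{\mathbf J,\epsilon}+128\,S_{\mathbf J,\epsilon}+\frac1n\ln\frac1{\pi_{\mathbf J,\epsilon}}\Big]. \tag{1}
$$

The $\pi_{\mathbf J,\epsilon}$ are prior weights, and $h$ and $n$ can both be about $N/2$. The term $S$ never exceeds the order of the compression bound, and it is of order $D/N$ when the visits to a state are not strongly clustered. For each law of the delay vectors we prove a lower bound $S/64$.

For independent data, the inverse neighbour count is the classical variance term of partitioning estimates [9]. The difficulty here is that the successors of the analogues may be arbitrarily dependent, and their number may depend on their values. We handle this by a deterministic inequality for a learner whose memory varies in length. Learning with restricted recall was studied for linear losses in Refs. [10, 11], where the regret per step with a fixed memory $W$ is of order $W^{-1/2}$. Our construction combines three known devices: linearly increasing weights, which remove a logarithm in stochastic optimization [12], partition tree weighting [13], and Whitney's partition of unity [14].

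Section II fixes the notation, and Sec. III treats weighted estimates. Section IV constructs the forecast and proves the deterministic inequality. Section V identifies $S$ as the statistical error, and Sec. VI gives the criterion. Examples, consequences for prediction and a conclusion follow in Secs. VII–IX.

## II. Relevant quantities

Let $(x_t)_{t\in\mathbb Z}$ be stationary with values in $[0,1]$. For $\mathbf J\subset\{-d+1,\dots,0\}$, the *state* $C_t$ is the box of a grid of width $\epsilon$ that contains $(x_{t+j})_{j\in\mathbf J}$. We treat two tasks together.

- *Probabilistic prediction.* The target $Y_t\in\{1,\dots,k\}$, $k\ge2$, is the bin of $x_{t+1}$ in a fixed partition. A forecast $p$ is a probability vector, and the loss is $\ell(p,y)=-\ln p(y)$.
- *Point prediction.* The target is $Y_t=x_{t+1}$. A forecast is a number $p\in[0,1]$, and $\ell(p,y)=\frac12(p-y)^2$. In all bounds for this task we set $k=2$.

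In both cases $\ell$ is convex and $e^{-\ell}$ is concave in $p$. Suppose that forecasters $a$ have prior weights $\pi_a$ with $\sum_a\pi_a\le1$ and accumulated losses $\Lambda_a$. Their *mixture* is the average of their forecasts with weights proportional to $\pi_ae^{-\Lambda_a}$. By concavity, the loss of the mixture at each step is at most the decrease of $\ln\sum_a\pi_ae^{-\Lambda_a}$. Summing gives the standard bound [15]

$$
\Lambda_{\rm mixture}\le\Lambda_a+\ln(1/\pi_a), \tag{2}
$$

for every $a$ and after any number of steps.

Let $p_t^*$ be the best forecast given the infinite past and the true law, that is, the conditional distribution or the conditional mean of $Y_t$. The *ignored memory* is

$$
Q=L-L_\infty,\qquad L=\min_{\theta}E\,\ell(\theta(C_t),Y_t),\qquad L_\infty=E\,\ell(p_t^*,Y_t), \tag{3}
$$

where $\theta$ ranges over all maps from states to forecasts. For a symbolic series, $Q=H_{1|\mathbf J}-H_{1|\infty}$ is the quantity of Ref. [2] formed with Shannon entropies.

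The number of analogues in a window of length $h$ is

$$
W_t=\#\{s:\ t-h\le s<t,\ C_s=C_t\}. \tag{4}
$$

With $\kappa=k-1$ we define

$$
S=E\,\psi(W_t+1),\qquad \psi(v)=\ln(1+\kappa/v). \tag{5}
$$

The time average of $\psi(W_t+1)$ is an unbiased estimate of $S$. Like the correlation sum, it is computed from neighbour counts alone.

The function $\psi$ decreases, whereas $v\psi(v)$ increases. Hence

$$
\psi(v/c)\le c\,\psi(v)\quad(c\ge1),\qquad m\psi(m)\ge\ln2\quad(m\ge1). \tag{6}
$$

## III. Weighted estimates and their statistical errors

Let $y_1,y_2,\dots$ be any sequence of targets with weights $w_i>0$, and let $G_i=w_1+\dots+w_i$. For probabilistic prediction we use

$$
p_i(y)=\frac{w_i+\sum_{j<i}w_j\mathbf 1\{y_j=y\}}{G_{i-1}+kw_i}. \tag{7}
$$

For point prediction, $p_i$ is the weighted mean of $y_1,\dots,y_{i-1}$, with $p_1=1/2$. For every constant forecast $\theta$,

$$
\sum_iw_i\,[\ell(p_i,y_i)-\ell(\theta,y_i)]\le\sum_iw_i\,\psi(G_i/w_i). \tag{8}
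$$

To prove this, we compare $w_i\ell(p_i,y_i)$ with the increase of $\min_\theta\sum_{j\le i}w_j\ell(\theta,y_j)$ at step $i$. Write $w=w_i$ and $G=G_{i-1}$.

In the probabilistic case the minimum is the total weight times the entropy of the weighted frequencies. If $g\le G$ is the previous weight of the symbol $y_i$, the increase is

$$
w\ln\frac{G+w}{g+w}+G\ln\Big(1+\frac wG\Big)-g\ln\Big(1+\frac wg\Big)\ \ge\ w\ln\frac{G+w}{g+w},
$$

since $u\ln(1+w/u)$ increases with $u$ from the value zero at $u=0$. The weighted loss is $w\ln[(G+kw)/(g+w)]$. It exceeds the increase by at most $w\psi((G+w)/w)$.

For point prediction the increase is $\frac12\frac{wG}{G+w}(y_i-p_i)^2$. The weighted loss exceeds it by at most $w^2/[2(G+w)]$. This is at most $w\psi((G+w)/w)$, because $\ln(1+z)\ge z/2$ on $[0,1]$. Summation over $i$ gives Eq. (8).

We apply Eq. (8) to *tents*. A tent covers two consecutive intervals of lengths $m'$ and $m$, with $m'\ge m/2$. Its weight is $j/m'$ at the $j$th position of the first interval and $1-j/m$ at the $j$th position of the second. The final position, of weight zero, is omitted.

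On the rising part, $G_j/w_j=(j+1)/2\le m'$. By Eq. (6) each term of Eq. (8) is then at most $2\psi(m')$. On the falling part, $G_i/w_i\ge m'/2\ge m/4$, so $\psi(G_i/w_i)\le4\psi(m)$, and the weights sum to less than $m/2$. Therefore

$$
\sum_{\rm tent}w_i\,[\ell(p_i,y_i)-\ell(\theta,y_i)]\le2m'\psi(m')+2m\psi(m). \tag{9}
$$

## IV. A forecast from a list of analogues

Fix a state and list the targets $y_1,y_2,\dots$ observed at its successive visits. At the $i$th visit, the last $W_i$ of them lie in the window. From one visit to the next, $W_i$ grows by at most one, but it may drop by any amount. We need a rule that copes with such drops without knowing them in advance.

### A. Construction

For $m=1,2,4,\dots$, the dyadic intervals of length $m$ are the sets $\{bm+1,\dots,(b+1)m\}$, $b\in\mathbb Z$. Let $I$ be one of them, with $m\ge2$, and let $m'\in\{m/2,m,2m\}$. At the $j$th position of $I$ define

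$$
e_{m'}=\frac jm\,p^{\uparrow}+\Big(1-\frac jm\Big)p^{\downarrow}. \tag{10}
$$

Here $p^\uparrow$ is the forecast of a tent that rises on $I$. The forecast $p^\downarrow$ is that of the tent which rose on the $m'$ positions before $I$ and falls on $I$.

We now define forecasters $q^{(m)}$ recursively. The forecaster $q^{(1)}$ uses no data and predicts the uniform distribution, or $1/2$. For $m\ge2$, $q^{(m)}$ is the mixture of

$$
q^{(m/2)},\qquad e_{m/2},\qquad e_m,\qquad e_{2m},
$$

restarted with equal prior weights on each dyadic interval of length $m$. By induction, at the $j$th position of such an interval $q^{(m)}$ uses only the preceding $2m+j-1$ entries.

Write $V_i=W_i+1$. Level $m\ge2$ is *available* at position $i$ if $V_i\ge2m+j$, where $j$ is the place of $i$ in its interval of length $m$. Level 1 is always available. If a level is available, so are all lower levels. We predict with the highest available level.

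This prediction depends on the $W$ visible entries and on the position $i$ modulo any power of two exceeding $W$. Averaging over these residues gives a rule $f$ that depends on the list of visible entries alone.

### B. Guarantee for every sequence

*For all targets $y_1,\dots,y_M$, all integers $W_i$ with $W_1=0$ and $0\le W_{i+1}\le W_i+1$, and every constant forecast $\theta$,*

$$
\sum_{i=1}^M\Big[\ell\big(f(y_{i-W_i},\dots,y_{i-1}),y_i\big)-\ell(\theta,y_i)\Big]\le128\sum_{i=1}^M\psi(W_i+1). \tag{11}
$$

For the proof, extend $(y_i,W_i)$ periodically to $\mathbb Z$. Since $W_1=0$, we still have $V_{i+1}\le V_i+1$, and $f$ makes the same forecasts in each period. Fix a power of two $m_*\ge\max(M,2)$. All sums and counts below refer to a period of length $Mm_*$.

It suffices to prove the bound over this period for the unaveraged prediction. Indeed, the bound then holds for every shift of the sequence against the dyadic grid, and convexity of $\ell$ transfers it to the average $f$. The proof has four steps.

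*1. A partition adapted to the memory.* Call a dyadic interval of length $m$, $2\le m\le m_*$, *marked* if $V_i<3m$ at its last position. Call it *split* if it or its right neighbour is marked. Neighbours have the same length, and the parent of an interval is the dyadic interval of twice its length that contains it. Every interval of length $m_*$ is marked.

Let $m<m_*$. If an interval $Z$ is marked, so are its parent and the parent of its right neighbour. Their last positions lie at most $2m$ steps after that of $Z$, so there $V_i<5m<3\cdot2m$. It follows that

$$
I\text{ split}\ \Longrightarrow\ \text{the parents of }I\text{ and of both its neighbours are split}. \tag{12}
$$

To see this, let $Z$ be a marked interval among $I$ and its right neighbour. Each of the three intervals in question is either the right neighbour of $Z$, or lies zero, one or two places to the left of $Z$. In the first case its parent is marked. In the second, the parent of $Z$ is its parent or the right neighbour of its parent.

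Starting from length $m_*$, halve all split intervals repeatedly. The resulting intervals, which are unsplit or have length one, are the *leaves*.

Adjacent leaves differ in length by at most a factor of two. Suppose instead that leaves of lengths $m$ and at least $4m$ were adjacent. The parent of the short leaf is split, and one of its neighbours lies inside the long leaf. By Eq. (12), the long leaf then contains a split interval of length $4m$ and is itself split, a contradiction.

*2. The leaves are long on average.* Let $\lambda_i$ be the length of the leaf containing $i$. The positions with $\lambda_i<m$ are those in split intervals of length $m$. There are at most twice as many split intervals as marked ones. Throughout the right neighbour of a marked interval we have $V_i<4m$. Hence

$$
\#\{i:\lambda_i<m\}\le2\,\#\{i:V_i<4m\},\qquad m=2,4,8,\dots,
$$

which holds trivially for $m>m_*$. Multiply by $\psi(m/2)-\psi(m)\ge0$ and sum over $m$. Both sides telescope, and we obtain $\sum_i\psi(\lambda_i)\le2\sum_i\psi(m_i/2)$. Here $m_i\ge2$ is the least power of two with $4m_i>V_i$. Since $m_i/2>V_i/8$, Eq. (6) gives

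$$
\sum_{\rm leaves}|I|\,\psi(|I|)=\sum_i\psi(\lambda_i)\le16\sum_i\psi(V_i). \tag{13}
$$

*3. The loss if the partition were known.* Put a tent on every pair of consecutive leaves, as step 1 permits. At each position the tent weights add up to one. On a leaf $I$ of length at least two, the corresponding average of the tent forecasts is $e_{m'}$, where $m'$ is the length of the preceding leaf. On a leaf of length one it is $q^{(1)}$.

Denote the loss of this forecast on $I$ by $\Lambda^\circ(I)$. Each leaf carries one rising and one falling part, so convexity and Eq. (9) give

$$
\sum_{\rm leaves}\Lambda^\circ(I)\le\sum_i\ell(\theta,y_i)+4\sum_{\rm leaves}|I|\,\psi(|I|). \tag{14}
$$

*4. The price of not knowing it.* Let $\Lambda_m(I)$ be the loss on $I$ of the rule that uses the highest available level not exceeding $m$. The actual prediction corresponds to $m=m_*$.

Consider a dyadic interval $I$ of length $m\ge2$. Along $I$ the difference $V_i-j$ does not increase, so level $m$ is available on an initial part of $I$, possibly empty. On that part, the rules with bounds $m$ and $m/2$ use $q^{(m)}$ and $q^{(m/2)}$. On the rest of $I$ they coincide. Equation (2), applied to the initial part, yields

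$$
\Lambda_m(I)\le\Lambda_{m/2}(I)+\ln4. \tag{15}
$$

If $I$ is a leaf, it is unmarked, so level $m$ is available on all of $I$. Then Eq. (2) also gives $\Lambda_m(I)\le\Lambda^\circ(I)+\ln4$. For leaves of length one, $\Lambda_1(I)=\Lambda^\circ(I)$.

Apply Eq. (15) to each split interval, from the top down, and the last bound to each leaf. There are fewer split intervals than leaves. The total loss therefore exceeds $\sum\Lambda^\circ(I)$ by at most $2\ln4$ per leaf, and $2\ln4\le4|I|\psi(|I|)$ by Eq. (6). Together with Eqs. (14) and (13), the excess over $\theta$ is at most $(4+4)\cdot16\sum_i\psi(V_i)$. This proves Eq. (11).

## V. The statistical error of a perforated Markov approximation

### A. Upper bound

Let $F_t$ be the forecast obtained by applying $f$ to the targets of the $W_t$ analogues, in temporal order.

*For every jointly stationary process $(C_t,Y_t)$ and every window length $h$,*

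$$
E\,\ell(F_t,Y_t)\le L+128\,S. \tag{16}
$$

Take the times $1,\dots,T$ and use only analogues at times $s\ge1$. Mark the resulting forecasts and counts by a prime. The visits to each state satisfy the hypothesis of Eq. (11). Summing over the states gives, for every map $\theta$,

$$
\sum_{t=1}^T\ell(F'_t,Y_t)\le\sum_{t=1}^T\ell(\theta(C_t),Y_t)+128\sum_{t=1}^T\psi(W'_t+1). \tag{17}
$$

This holds for each individual time series, stationary or not.

For $t>h$ the primes can be dropped. Losses are nonnegative and $\psi(W'_t+1)\le\ln k$. Taking expectations with the optimal $\theta$ gives

$$
(T-h)\,E\ell(F_t,Y_t)\le TL+128\,[(T-h)S+h\ln k].
$$

Dividing by $T$ and letting $T\to\infty$ proves Eq. (16).

### B. Lower bound

The quantity $S$ depends only on the law of the states. No functional of that law which is smaller by more than a constant factor can replace it.

*Fix any stationary process $x$, any $\mathbf J$, $\epsilon$ and $h$, and any rule that forecasts $Y_0$ from the whole path of $x$ and from $Y_{-h},\dots,Y_{-1}$. There is a target process $Y$, jointly stationary with $x$, for which the forecast $p$ of this rule satisfies*

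$$
E\,\ell(p,Y_0)\ge L+S/64. \tag{18}
$$

Here $Y$ is a second observable, so that the law of the states is kept fixed. We draw its parameters at random, independently of $x$, and bound the average excess loss. Some value of the parameters then does at least as badly. Write $W=W_0$ and $V=W+1$.

For point prediction, take independent numbers $\theta_c$, uniform on $[0,1]$. Given these and $x$, let the $Y_t$ be independent Bernoulli variables with means $\theta_{C_t}$. Only the $W$ analogues carry information about $\theta_{C_0}$, and its mean posterior variance is $1/[6(W+2)]$. The average excess loss is at least $E[1/(12(W+2))]\ge S/24$.

For probabilistic prediction, write $S=S'+S''$, where $S'$ is the contribution of the event $k/V<e^{16}$. We use one construction for each part.

First take independent $\theta_c$, uniform on the simplex, and draw $Y_t$ from $\theta_{C_t}$. The posterior of $\theta_{C_0}$ is a Dirichlet distribution with parameters $\alpha_y\ge1$ and sum $A=W+k$. The smallest posterior excess loss is attained by the posterior mean and equals

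$$
\sum_y\frac{\alpha_y}{A}\,[\gamma(\alpha_y)-\gamma(A)],\qquad \gamma(u)=\frac{\Gamma'(u+1)}{\Gamma(u+1)}-\ln u .
$$

The standard bounds $\frac1{2u}-\frac1{12u^2}<\gamma(u)<\frac1{2u}$ show that this is at least

$$
\frac{5k/12-1/2}{A}\ \ge\ \frac{\kappa}{3A}=\frac13\,\frac z{1+z},\qquad z=\frac\kappa V .
$$

For $z<e^{16}$ we have $\ln(1+z)\le[1+\ln(1+z)]\,z/(1+z)\le18z/(1+z)$. The average excess loss is thus at least $S'/54$.

The second construction is needed only if $k\ge e^{16}$. For each state $c$ and each integer $r$ with $16\le r\le\ln k$, choose independently a uniformly random set $B_{c,r}$ of $m_r=\lceil2ke^{-r}\rceil\le3ke^{-r}$ symbols. Let $\theta_c$ be the mixture of the uniform distributions on these sets, with weights proportional to $r^{-2}$. After normalization each weight is at least $r^{-2}$.

Put $r_t=\lfloor\ln(k/(W_t+1))\rfloor$. If $r_t\ge16$, draw $Y_t$ uniformly from $B_{C_t,r_t}$. Otherwise draw it from $\theta_{C_t}$. The draws are independent given $x$ and the sets. Since $L\le E\ell(\theta_{C_0},Y_0)$, it suffices to compare the rule with $\theta_{C_0}$. If $r_0<16$, its conditional excess loss is nonnegative.

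If $r_0=r\ge16$, the loss of $\theta_{C_0}$ is at most $\ln m_r+2\ln r$. Reveal to the rule all other sets, and also which set produced each observation. It then knows $s\le W\le m_r/2$ elements of $B_{C_0,r}$, and the remaining elements are uniformly distributed. Each known symbol has conditional probability $1/m_r$, and each other symbol has conditional probability at most $1/k$. The expected loss of the rule is at least the conditional entropy, which is at least

$$
\frac s{m_r}\ln m_r+\Big(1-\frac s{m_r}\Big)\ln k\ \ge\ \ln m_r+\frac12\ln\frac k{m_r}.
$$

The conditional excess loss is therefore at least

$$
\frac{r-\ln3}2-2\ln r\ \ge\ \frac{r+2}{10}\ \ge\ \frac{\psi(V)}{10}.
$$

The first inequality holds at $r=16$ and persists because the left side grows faster. The second follows from $k/V<e^{r+1}$. This construction gives $S''/10$. Finally, $\max(S'/54,S''/10)\ge S/64$, which proves Eq. (18).

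### C. Dependence on the length of the dataset

Let $K$ be the number of states of positive probability, so that the model has $D=\kappa K$ parameters. Take $h$ even. Let $\tau_c$ be the ratio of variance to mean of the number of visits to $c$ in $h/2$ consecutive steps, and let $\tau$ be the average of the $K$ numbers $\tau_c$. Then

$$
S\le\frac Dh\Big[1+\ln\Big(1+\frac hD\Big)\Big], \tag{19}
$$

$$
S\le\frac{2D}h\Big[1+\ln4+\ln\Big(1+\frac{2\tau}\kappa\Big)\Big]. \tag{20}
$$

To derive these bounds, put $\Phi(u)=\int_0^u\psi(v)\,dv$. This function is increasing and concave, and $\Phi(u)\le\kappa[1+\ln(1+u/\kappa)]$.

Within $h$ consecutive steps, the $j$th visit to a state has $W_t+1\ge j$. If $n_c$ counts these visits, then $hS\le E\sum_c\Phi(n_c)\le K\Phi(h/K)$. This is Eq. (19).

Next divide the $h$ steps into halves, with visit counts $n_c'$ and $n_c''$ of common mean $\mu_c$. The $j$th visit in the second half has $W_t+1\ge n_c'+j$. By Jensen's inequality,

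$$
\begin{aligned}
\frac h2\,S&\le\sum_cE\,[\Phi(n_c'+n_c'')-\Phi(n_c')]\\
&\le\sum_c\Big[\Phi(2\mu_c)-\Phi(\mu_c/2)+P(n'_c<\mu_c/2)\,\Phi(\mu_c/2)\Big].
\end{aligned}
$$

Since $\psi(v)\le\kappa/v$, the difference of the first two terms is at most $\kappa\ln4$. Chebyshev's inequality bounds the probability by $\min(1,4\tau_c/\mu_c)$. As $\Phi$ increases and $\Phi(u)/u$ decreases, the last term is at most $\Phi(2\tau_c)$. Finally $\sum_c\Phi(2\tau_c)\le K\Phi(2\tau)$, which gives Eq. (20).

Equation (19) recovers the order of the compression bound [7]. Equation (20) replaces the logarithm of the dataset length by the logarithm of a clustering time, without assuming that the Markov model is correct. For a uniformly mixing series with coefficients $\varphi_j$, summing covariances gives $\tau\le2d+2\sum_j\varphi_j$ at every resolution.

## VI. A criterion for optimal generalized Markov approximations

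Let $a=(\mathbf J,\epsilon)$ run through a finite or countable family with lags in $\{-d+1,\dots,0\}$. Choose prior weights with $\sum_a\pi_a\le1$. For $|\mathbf J|=s$ and $\epsilon=2^{-j}$, $j\ge1$, one may take

$$
1/\pi_a=j(j+1)(s+1)(s+2)\binom ds . \tag{21}
$$

Choose positive integers $h,n$ with $h+n\le N-d+1$. The forecasts $F_t^a$ of Sec. V A for $N-n<t\le N$ can then be computed from the data. For $u=0,\dots,n-1$, define weights normalized over $a$ by

$$
v^{(\eta)}_{a,u}\propto\pi_a\exp\Big[-\eta\sum_{t=N-u}^{N-1}\ell(F^a_t,Y_t)\Big]. \tag{22}
$$

Each candidate is thus judged by the losses it actually incurred. Neither $Q_a$ nor $S_a$ has to be estimated. The final forecast is

$$
\hat p=\frac1n\sum_{u=0}^{n-1}\sum_av^{(1)}_{a,u}F^a_N .
$$

*For every stationary process,*

$$
E\,\ell(\hat p,Y_N)-L_\infty\le\inf_a\Big[Q_a+128\,S_a+\frac{\ln(1/\pi_a)}n\Big]. \tag{23}
$$

This is Eq. (1). Its left side is the mean Kullback–Leibler divergence of $\hat p$ from $p_N^*$, or half their mean squared distance.

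The last step of the derivation is the averaging argument of Refs. [7, 16]. By stationarity, the $u$th term in $\hat p$ has the same expected loss as step $u+1$ of a mixture of the $F^a$ started at time 1. Convexity and Eq. (2) bound $E\ell(\hat p,Y_N)$ by $E\ell(F^a_t,Y_t)+\ln(1/\pi_a)/n$. Equation (16) completes the proof.

If a single embedding is wanted, draw $u$ uniformly and then draw $\hat a$ from the weights $v^{(1/2)}_{a,u}$. Let $\Delta(p,q)$ be $\sum_y(\sqrt{p(y)}-\sqrt{q(y)})^2$ for probabilistic prediction and $(p-q)^2/3$ for point prediction.

*For every stationary process,*

$$
E\,\Delta(p_N^*,F_N^{\hat a})\le\inf_a\Big[Q_a+128\,S_a+\frac{2\ln(1/\pi_a)}n\Big]. \tag{24}
$$

We use the tempering argument of Ref. [17]. Put $\xi^a_t=\exp\{-\frac12[\ell(F^a_t,Y_t)-\ell(p_t^*,Y_t)]\}$. Given the past,

$$
E[\xi^a_t\mid x_t,x_{t-1},\dots]\le1-\tfrac12\Delta(p_t^*,F_t^a).
$$

For probabilistic prediction this is an identity. For point prediction, write $\delta=F^a_t-p^*_t$, so that $\xi_t^a=\exp[-\delta^2/4+\delta(Y_t-p_t^*)/2]$. Hoeffding's lemma bounds the conditional mean by $e^{-7\delta^2/32}\le1-\delta^2/6$.

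Run the weights with $\eta=1/2$ from time 1 and call them $v_{a,t}$. Telescoping gives, for each candidate $b$,

$$
-\sum_{t=1}^n\ln\sum_av_{a,t}\,\xi_t^a\le\ln\frac1{\pi_b}+\frac12\sum_{t=1}^n[\ell(F^b_t,Y_t)-\ell(p^*_t,Y_t)].
$$

Since $-\ln z\ge1-z$, the expectation of the left side is at least $\frac12\sum_tE\sum_av_{a,t}\Delta(p^*_t,F^a_t)$. By stationarity this equals $\frac n2E\Delta(p^*_N,F_N^{\hat a})$. Equation (16) bounds the expectation of the right side, and Eq. (24) follows.

## VII. Examples

### A. A Markov chain on which the Rényi criterion fails

Consider the binary chain in which 0 is followed by 1 with probability $1/5$, and 1 is always followed by 0. The stationary probabilities are $5/6$ and $1/6$, so $\exp(-H_1^{(2)})=13/18$.

For any finite $\mathbf J$ containing the present, the conditional entropy of Ref. [2] satisfies

$$
\exp(-H^{(2)}_{1|\mathbf J})=\frac{\sum_cP(c)^2\sum_yP(y|c)^2}{\sum_cP(c)^2}.
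$$

The inner sum is $17/25$ if the present symbol is 0, and 1 otherwise. Given any earlier symbols, the odds for a present 1 are at most $1:4$. The words ending in 1 therefore carry at most $1/17$ of the denominator, and

$$
\exp(-H^{(2)}_{1|\mathbf J})\le\frac{16}{17}\cdot\frac{17}{25}+\frac1{17}<\frac{13}{18}.
$$

Conditioning on the only relevant lag thus raises the entropy.

Take any finite family of candidates that includes the empty set. As $N\to\infty$ the estimated entropies converge and the error bars vanish. The criterion of Ref. [2] then almost surely ends up rejecting every $\mathbf J$ that contains the present. Replacing negative estimates of $Q$ by zero does not help, since the empty set also has the smallest error bar. The Shannon ignored memory of each remaining candidate is at least $H(x_1|x_{-1})-H(x_1|x_0)>0$. In contrast, Eqs. (23) and (20) give an excess loss of order $1/N$ whenever $\{0\}$ is a candidate and $h,n$ are proportional to $N$.

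### B. Intermittency

Let one state persist for $m$ steps and a second for $h$ steps, periodically and with random phase, where $\kappa\le m\le h$. In each burst of the first state, $W_t+1$ runs through $1,\dots,m$. Hence

$$
S\ge\frac1{2h}\ln\binom{m+\kappa}\kappa\ge\frac\kappa{2h}\ln\Big(1+\frac m\kappa\Big).
$$

The first state is visited at most $m$ times in $h/2$ steps. The two counts have equal variance and the second has the larger mean, so $\tau\le m$. Thus Eq. (20) is attained up to a constant factor, and for $m=h$ so is Eq. (19). By Eq. (18), the logarithms cannot be avoided by any forecast.

### C. The plain average of the successors

The usual method of analogues does not satisfy Eq. (16) with any constant. A related failure for linear losses appears in Ref. [10].

Let the series consist of $2m$ ones and $2m$ zeros, repeated with random phase. Take $\mathbf J=\emptyset$ and $h=3m$, and put $z_t=Y_t-\frac12$. Then $Ez_tz_{t+j}=\frac14(1-j/m)$ for $0\le j\le m$. The sum over a period vanishes, so the centred plain average equals $-\frac1{3m}\sum_{j=0}^{m-1}z_{t+j}$. Its mean squared error exceeds that of the constant forecast $1/2$ by at least

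$$
\frac2{3m}\sum_{j=0}^{m-1}\frac14\Big(1-\frac jm\Big)\ge\frac1{12},
$$

although $S=\psi(3m+1)\to0$.

## VIII. Consequences for prediction

For $K$ equally occupied states with $k$ equally likely successors and $Kk\ll N$, the error bar of Ref. [2] is of order $\sqrt{Kk}/N$. The statistical error of prediction is of order $Kk/N$. The former depends on the total number of pairs of neighbours. The latter depends on the harmonic mean of the neighbour counts, in which poorly populated states dominate.

Suppose now that the conditional mean of $x_{t+1}$ given the infinite past is a Hölder function, with exponent $\beta\le1$, of the delay vector for an unknown set of $s$ lags. Suppose that these vectors occupy $O(\epsilon^{-D_0})$ boxes, and that the clustering time is at most $\tau$ at all resolutions. Then $Q=O(\epsilon^{2\beta})$. Take $d\le N/2$, the prior (21), and $h,n$ proportional to $N$. Inserting Eq. (20) into Eq. (23) and optimizing over $\epsilon$ gives

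$$
E(\hat p-x_{N+1})^2-E(p_N^*-x_{N+1})^2
=O\!\left[\Big(\frac{\ln(2+\tau)}N\Big)^{\frac{2\beta}{2\beta+D_0}}+\frac{s\ln(ed)+\ln\ln N}N\right]. \tag{25}
$$

The forecast uses no knowledge of the lags, $\beta$, $D_0$ or $\tau$. If nothing is assumed about clustering, Eq. (19) gives the same bound with $N$ in place of $\tau$.

## IX. Conclusion

The balance between ignored memory and statistical error proposed in Ref. [2] becomes a theorem for all stationary processes once both terms are chosen appropriately. The ignored memory must be measured with the loss used for prediction. The statistical error is the mean of $\ln[1+(k-1)/(W+1)]$. For every law of the states, every window length and every alphabet size, the smallest worst-case excess over the best Markov forecast lies between $1/64$ and $128$ times this mean.

The constants have not been optimized, and for realistic $N$ they outweigh the logarithm that is saved. One can retain the earlier guarantee by including ordinary add-one forecasters in the mixture of Sec. VI, at an extra cost of $(\ln2)/n$. The lower bound is a worst case over the predicted observable, so particular targets can be easier. When several embeddings are compared, the analogues are counted in a window $h$ shorter than $N$. Equation (24) controls the forecast of the selected embedding and does not assert that the true lags are recovered. Finally, the search over lag sets remains exhaustive, and the method has not been tested numerically.
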